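\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\AID}{\mathrm{AID}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Refl}{\mathrm{Ref}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Almost inner derivations of a Lie algebra need not form an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
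D. Burde, K. Dekimpe and B. Verbeke conjectured that the almost inner derivations of a Lie algebra form an ideal of its derivation algebra. We give two-step nilpotent counterexamples over every field, and we prove that the conjecture holds for all finite-dimensional Lie algebras over a field if and only if the field has characteristic zero. Over any field of characteristic $p>0$, the smallest dimension of a counterexample lies between $\log_3p$ and $8\log_2p+2$. The same results hold for associative algebras.
\end{abstract}

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\K$ and let $\Der(\g)$ be its Lie algebra of derivations. A derivation $D$ is {\it inner} if there is an element $y\in\g$ with $D(u)=[y,u]$ for all $u\in\g$. It is {\it almost inner} if $y$ is allowed to depend on $u$, that is, if $D(u)\in[\g,u]$ for every $u\in\g$. The almost inner derivations form a Lie subalgebra $\AID(\g)$, and
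$$\ad(\g)\subset\AID(\g)\subset\Der(\g).$$
They were introduced by C. Gordon and E. Wilson \cite{GW}, who used them to deform compact solvmanifolds without changing the spectrum of the Laplacian.

The corresponding objects in group theory are the automorphisms which send every element to one of its conjugates. These always form a normal subgroup of the automorphism group. In their algebraic study of almost inner derivations, D. Burde, K. Dekimpe and B. Verbeke \cite{BDV} conjectured the analogous property:
\begin{center}
{\it $\AID(\g)$ is an ideal of $\Der(\g)$.}
\end{center}
The problem was taken up by B. Kunyavski\u{\i} and V. Ostapenko \cite{KO}, who call $\AID(\g)/\ad(\g)$ the {\it Tate--Shafarevich algebra} of $\g$ and also consider its analogue for associative algebras. In their language, the question is whether this quotient is an ideal of the algebra of outer derivations. An approach to the computation of $\AID(\g)$ was given by H. Dietrich and W. de Graaf \cite{DG}.

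The conjecture is known for finite-dimensional complex Lie algebras, where derivations can be integrated to automorphisms (see \cite{KO}). That argument is not available in positive characteristic or in infinite dimension. To our knowledge, the conjecture has remained open in both settings.

Our purpose is to decide the conjecture over every field. It is false in general. In characteristic zero the counterexamples are necessarily infinite-dimensional, whereas in characteristic $p$ they first appear in a dimension of order $\log p$. In particular, no hypothesis of the form $p>f(\dim\g)$ with $f$ a polynomial is sufficient, but $p>3^{\dim\g}$ is.

Section \ref{operators} translates the problem into one about spaces of linear maps, and Section \ref{examples} uses this translation to build the counterexamples. We then turn to the positive results. In Section \ref{reduction} we deal with nilpotent derivations and reduce the question to semisimple ones. These are treated in the last section, which ends with the main result, Theorem \ref{main}.

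\section{An equivalent problem on spaces of operators}\label{operators}

In this section the field $\K$ and the dimensions of the vector spaces are arbitrary. We use the following notion from operator theory (see \cite{La}).

\begin{definition}{\em Let $A,B$ be vector spaces and let $X$ be a subspace of $\Hom(A,B)$. For $a\in A$ write $Xa=\{x(a):x\in X\}$. The {\it reflexive closure} of $X$ is the vector space
$$\Refl(X)=\{T\in\Hom(A,B)\ :\ T(a)\in Xa\ \mbox{for all } a\in A\}.$$}
\end{definition}

\begin{definition}{\em Given $\alpha\in\End(A)$ and $\beta\in\End(B)$, put $\delta(T)=\beta T-T\alpha$ for $T\in\Hom(A,B)$. The pair $(\alpha,\beta)$ {\it normalizes} a subspace $X$ of $\Hom(A,B)$ if $\delta(X)\subset X$.}
\end{definition}

To a subspace $X\subset\Hom(A,B)$ we attach the vector space $\g(X)=X\oplus A\oplus B$ with the bracket
\begin{equation}\label{bracket}
[x+a+b,\,x'+a'+b']=x(a')-x'(a)\in B.
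\end{equation}
This bracket is alternating and all double brackets vanish. Hence $\g(X)$ is a Lie algebra, which is two-step nilpotent when $X\ne\{0\}$.

\begin{theorem}\label{equiv}
The following statements hold.
\begin{enumerate}
\item[{\rm (1)}] If some pair $(\alpha,\beta)$ normalizes $X\subset\Hom(A,B)$ but not $\Refl(X)$, then $\AID(\g(X))$ is not an ideal of $\Der(\g(X))$.
\item[{\rm (2)}] Conversely, if $\AID(\g)$ is not an ideal of $\Der(\g)$, then some pair normalizes $\ad(\g)\subset\Hom(\g,\g)$ but not $\Refl(\ad(\g))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $T\in\Hom(A,B)$ define $D_T(x+a+b)=T(a)$. The map $D_T$ takes central values and vanishes on all brackets, so it is a derivation of $\g(X)$. We claim that
\begin{equation}\label{criterion}
D_T\in\AID(\g(X))\quad\Longleftrightarrow\quad T\in\Refl(X).
\end{equation}
If $D_T$ is almost inner, then $T(a)\in[\g(X),a]=Xa$ for all $a\in A$. In the other direction, let $T\in\Refl(X)$ and $u=x+a+b$. Choose $y\in X$ with $T(a)=y(a)$. Then $D_T(u)=[y,u]$ by (\ref{bracket}), which proves the claim.

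Now let $(\alpha,\beta)$ be as in (1) and define
$$E(x+a+b)=\delta(x)+\alpha(a)+\beta(b).$$
Since $\beta(x(a))=\delta(x)(a)+x(\alpha(a))$ for $x\in X$ and $a\in A$, the map $E$ is a derivation of $\g(X)$. Moreover,
$$[E,D_T](x+a+b)=\beta T(a)-T\alpha(a),$$
that is, $[E,D_T]=D_{\delta(T)}$. Take $T\in\Refl(X)$ with $\delta(T)\notin\Refl(X)$. By (\ref{criterion}), $D_T$ is almost inner and $[E,D_T]$ is not.

For (2), observe that $\AID(\g)=\Der(\g)\cap\Refl(\ad(\g))$. Suppose that $E\in\Der(\g)$ and $D\in\AID(\g)$ satisfy $[E,D]\notin\AID(\g)$. The pair $(E,E)$ normalizes $\ad(\g)$, because $[E,\ad(u)]=\ad(E(u))$. It does not normalize $\Refl(\ad(\g))$, because this space contains $D$ but not the derivation $[E,D]$.
\end{proof}

\section{Construction of the counterexamples}\label{examples}

Our first example works over all fields. It rests on the classical fact that the reflexive closure of the polynomials in a Jordan block consists of all triangular matrices (cf. \cite{DF}).

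\begin{proposition}\label{weyl}
Over every field $\K$ there is a two-step nilpotent Lie algebra $\g$ such that $\AID(\g)$ is not an ideal of $\Der(\g)$. It can be taken of countable dimension if $\K$ has characteristic zero, and of dimension $3p$ if $\K$ has characteristic $p>0$.
\end{proposition}

\begin{proof}
Let $A=B=\K[s]$ in characteristic zero and $A=B=\K[s]/(s^p)$ in characteristic $p$. In the second case we represent the elements of $A$ by polynomials of degree less than $p$. In both cases $\partial=d/ds$ and the multiplication by $s$ act on $A$, and $\partial s-s\partial=1$.

Let $X$ be the span of the operators $\partial^i$, $i\ge0$. If $a\in A$ has degree $d$, then $a,\partial a,\dots,\partial^da$ have degrees $d,d-1,\dots,0$. So $Xa$ is the space of polynomials of degree at most $d$, and $\Refl(X)$ consists of the operators which do not increase degrees.

Take both $\alpha$ and $\beta$ to be the multiplication by $s$. We have $\delta(1)=0$ and $\delta(\partial^i)=-i\partial^{i-1}$ for $i\ge1$, so this pair normalizes $X$. The operator $T=s\partial$ belongs to $\Refl(X)$. However, $\delta(T)=-s$ increases the degree of the polynomial $1$. Theorem \ref{equiv} now applies to $\g=\g(X)$. In characteristic $p$, each of $X$, $A$ and $B$ has dimension $p$.
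\end{proof}

In characteristic $p$ the dimension can be made much smaller. We use another familiar phenomenon: the derivation $t\,d/dt$ of $\K[t]$ preserves the ideal $(t^p-1)$ but not its radical $(t-1)$, in contrast with the situation in characteristic zero \cite{Se}. The equation $t^p=1$ will be written as a short system of quadratic equations.

\begin{definition}{\em An {\it addition chain of length $l$} for an integer $p\ge2$ is a sequence of integers $1=c_1<c_2<\dots<c_{l+1}=p$ such that, for each $i=1,\dots,l$, there are indices $j(i),k(i)\in\{1,\dots,i\}$ with $c_{i+1}=c_{j(i)}+c_{k(i)}$. The least possible length is denoted by $\ell(p)$.}
\end{definition}

Reading the binary digits of $p$ from left to right, each digit after the first requires a doubling and possibly an addition of $1$. Therefore $\ell(p)\le2\log_2p$.

\begin{proposition}\label{small}
Over every field of characteristic $p>0$ there is a two-step nilpotent Lie algebra $\g$ with $\dim\g\le4\ell(p)+2$ such that $\AID(\g)$ is not an ideal of $\Der(\g)$.
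\end{proposition}

\begin{proof}
Fix an addition chain of length $l=\ell(p)$ and put $c_0=0$. Let $A=\K^{l+1}$, with elements $a=(a_0,\dots,a_l)$, and agree that $a_{l+1}$ means $a_0$. Let $B$ have basis $f_0,\dots,f_l$. We take for $X$ the span of the operators
$$x_i(a)=a_0f_i-a_if_0,\qquad y_i(a)=a_{j(i)}f_{k(i)}-a_{i+1}f_0,\qquad 1\le i\le l.$$
Then $\dim\g(X)\le2l+2(l+1)=4l+2$.

Define $\alpha(a)=(-c_0a_0,\dots,-c_la_l)$ and $\beta(f_i)=c_if_i$. For $0\le r,s\le l$, the operator $a\mapsto a_rf_s$ is an eigenvector of $\delta$ with eigenvalue $c_r+c_s$. Consequently,
$$\delta(x_i)=c_ix_i,\qquad\delta(y_i)=c_{i+1}y_i,\qquad 1\le i\le l.$$
For $y_l$ we have used that $c_{l+1}=p$ and $c_0=0$ coincide in $\K$. Thus $(\alpha,\beta)$ normalizes $X$.

Let us compute $Xa$ when $a_0=1$. Consider the linear form $\theta_a:B\to\K$ with $\theta_a(f_i)=a_i$. The vectors $x_i(a)=f_i-a_if_0$ form a basis of the hyperplane $\ker\theta_a$, and
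$$\theta_a(y_i(a))=a_{j(i)}a_{k(i)}-a_{i+1}.$$
If one of these $l$ scalars is nonzero, then $Xa=B$. If all of them vanish, an induction gives $a_i=a_1^{c_i}$ for $1\le i\le l+1$. For $i=l+1$ this reads $a_1^p=1$, so $(a_1-1)^p=0$ and $a$ is the vector $\mathbf{1}=(1,\dots,1)$. Conversely, all the scalars vanish at $\mathbf{1}$. Hence, for $a_0=1$,
\begin{equation}\label{orbit}
Xa=B\ \mbox{ if } a\ne\mathbf{1},\qquad X\mathbf{1}=\ker\theta_{\mathbf{1}}.
\end{equation}

Now put $T(a)=a_0(f_1-f_0)$. If $a_0=0$, then $T(a)=0\in Xa$. Otherwise we may rescale $a$ so that $a_0=1$, and (\ref{orbit}) gives $T(a)\in Xa$ because $\theta_{\mathbf{1}}(f_1-f_0)=0$. So $T\in\Refl(X)$. On the other hand, $\delta(T)(a)=a_0f_1$, and $\delta(T)(\mathbf{1})=f_1$ does not lie in $\ker\theta_{\mathbf{1}}$. Therefore $\delta(T)\notin\Refl(X)$, and we conclude by Theorem \ref{equiv}.
\end{proof}

\begin{remark}{\em For $p=2$ we obtain the six-dimensional Lie algebra with basis $x,y,e_0,e_1,f_0,f_1$ and nonzero brackets
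$$[x,e_0]=[y,e_1]=f_1,\qquad[x,e_1]=[y,e_0]=f_0.$$
Let $D$ send $e_0$ to $f_0+f_1$, let $E$ fix $x,e_1,f_1$, and let both maps vanish on the remaining basis vectors. Then $D$ is an almost inner derivation and $E$ is a derivation, but $[E,D](e_0+e_1)=f_1$ lies outside $[\g,e_0+e_1]=\K(f_0+f_1)$.}
\end{remark}

\section{Reduction to the case of semisimple derivations}\label{reduction}

The positive results do not use the Jacobi identity. From now on $\A$ is a vector space of finite dimension $n\ge1$ over $\K$, endowed with an arbitrary bilinear product. We will work under the hypothesis
\begin{equation}\label{hyp}
\mathrm{char}(\K)=0\qquad\mbox{or}\qquad\mathrm{char}(\K)=p>3^n.
\end{equation}
The field $\K$ may be finite or imperfect.

\begin{definition}{\em A subspace $W$ of $\End(\A)$ is {\it invariant} if $gWg^{-1}\subset W$ for every $g\in\Aut(\A)$.}
\end{definition}

If $\g$ is a Lie algebra, $\AID(\g)$ is invariant. Indeed, for $D\in\AID(\g)$, $g\in\Aut(\g)$ and $u\in\g$ one has $gDg^{-1}(u)\in g[\g,g^{-1}u]=[\g,u]$. It will therefore be enough to show that $[D,W]\subset W$ for every invariant subspace $W$ and every derivation $D$. For nilpotent derivations this follows from the usual exponential argument.

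\begin{lemma}\label{nilp}
Assume {\rm(\ref{hyp})}. If $W$ is invariant and $N$ is a nilpotent derivation of $\A$, then $[N,W]\subset W$.
\end{lemma}

\begin{proof}
We have $N^n=0$, and $(2n-2)!$ is invertible in $\K$. For $t\in\K$ put $g_t=\sum_{r=0}^{n-1}t^rN^r/r!$. The binomial formula gives $g_tg_{-t}=1$, and the Leibniz rule gives
$$g_t(u)g_t(v)=\sum_{k=0}^{2n-2}\frac{t^k}{k!}\sum_{r=0}^k\binom{k}{r}N^r(u)N^{k-r}(v)=\sum_{k=0}^{2n-2}\frac{t^k}{k!}N^k(uv)=g_t(uv).$$
So $g_t\in\Aut(\A)$. For $w\in W$, the expression $g_twg_{-t}$ is a polynomial in $t$ of degree at most $2n-2$ whose values lie in $W$. Since $\K$ has more than $2n-2$ elements, all its coefficients lie in $W$. The coefficient of $t$ is $[N,w]$.
\end{proof}

Let now $D$ be any derivation of $\A$, and assume (\ref{hyp}). The irreducible factors of the characteristic polynomial of $D$ have degree at most $n$, so they are separable. Its splitting field $\LL$ is thus a finite Galois extension of $\K$, whose Galois group we denote by $\Gamma$. Let $\lambda_1,\dots,\lambda_m\in\LL$, with $m\le n$, be the distinct eigenvalues of $D$, and let
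$$\A_\LL=\A\otimes_\K\LL=\A_1\oplus\dots\oplus\A_m$$
be the decomposition into generalized eigenspaces. The group $\Gamma$ permutes the indices by $\sigma(\lambda_i)=\lambda_{\sigma(i)}$, and its natural action on $\A_\LL$ satisfies $\sigma(\A_i)=\A_{\sigma(i)}$. The standard identity
$$(D-\lambda_i-\lambda_j)^h(uv)=\sum_{r=0}^h\binom{h}{r}(D-\lambda_i)^r(u)\,(D-\lambda_j)^{h-r}(v)$$
shows that
\begin{equation}\label{grading}
\A_i\A_j\subset\A_k\ \mbox{ if }\lambda_i+\lambda_j=\lambda_k,
\end{equation}
and that $\A_i\A_j=\{0\}$ if $\lambda_i+\lambda_j$ is not an eigenvalue. We keep these notations in the sequel.

\begin{proposition}\label{jordan}
Assume {\rm(\ref{hyp})}. The map $D_s$ which acts on each $\A_i$ as multiplication by $\lambda_i$ restricts to a derivation of $\A$. If $W$ is invariant and $[D_s,W]\subset W$, then $[D,W]\subset W$.
\end{proposition}

\begin{proof}
By (\ref{grading}), $D_s$ is a derivation of $\A_\LL$. It commutes with $\Gamma$, so it preserves the set of fixed points $\A$. The difference $D-D_s$ is then a nilpotent derivation of $\A$, and Lemma \ref{nilp} applies to it.
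\end{proof}

\begin{remark}{\em In characteristic $p$, the proof of Lemma \ref{nilp} only needs $p>2n-2$. A linear bound of this kind cannot be avoided, since the derivation $E$ arising from Proposition \ref{weyl} is nilpotent. The derivation $E$ arising from Proposition \ref{small} is semisimple, and it is the semisimple derivations which force the exponential bound in (\ref{hyp}).}
\end{remark}

\section{The semisimple case and the main theorem}

We first lift the grading (\ref{grading}) to a grading by a free abelian group. The underlying idea, that the additive relations among fewer than about $\log p$ residues modulo $p$ can be realized in the integers, is the rectification principle of additive combinatorics \cite{BLR}.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\Z^m$, regarded as a lattice in the Euclidean space $\R^m$. Let $S$ be the set of the vectors $\varepsilon_i+\varepsilon_j-\varepsilon_k$ such that $\lambda_i+\lambda_j=\lambda_k$, where the indices need not be distinct, and let $U$ be the real span of $S$. The group
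$$M=\Z^m/(\Z^m\cap U)$$
is free abelian of finite rank. We write $\mu_i$ for the class of $\varepsilon_i$. We view $M$ inside $\R^m/U$, and we denote by $\|\cdot\|$ the norm of this quotient given by the distance to $U$. The permutation action of $\Gamma$ on $\Z^m$ preserves $S$, so $\Gamma$ acts on $M$ by isometries.

\begin{lemma}\label{lattice}
Assume {\rm(\ref{hyp})}. Then:
\begin{enumerate}
\item[{\rm (1)}] There is an additive map $\lambda:M\to\LL$ with $\lambda(\mu_i)=\lambda_i$ for all $i$.
\item[{\rm (2)}] Every nonzero $\psi\in M$ satisfies $\|\psi\|\ge5^{-(n-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_r$ of $U$ contained in $S$, and let $\Delta$ be its Gram determinant, with $\Delta=1$ if $r=0$. Every vector of $S$ has squared length at most $5$, so Hadamard's inequality gives $\Delta\le5^r$.

Let $e$ be the index of $\Z v_1+\dots+\Z v_r$ in $\Z^m\cap U$. The Gram determinant of a basis of $\Z^m\cap U$ equals $\Delta/e^2$, and it is a positive integer. Hence $e\le5^{n/2}<3^n$, and $e$ is invertible in $\K$. The additive map $\Z^m\to\LL$ which sends $\varepsilon_i$ to $\lambda_i$ vanishes on $S$. It therefore vanishes on $e(\Z^m\cap U)$, and thus on $\Z^m\cap U$. This proves (1).

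Let $v\in\Z^m$ represent a nonzero $\psi\in M$. Then $v\notin U$, so $r\le m-1\le n-1$. The Gram determinant of $v_1,\dots,v_r,v$ equals $\Delta\|\psi\|^2$, and it is a positive integer. It follows that $\|\psi\|^2\ge1/\Delta\ge5^{-(n-1)}$.
\end{proof}

Let $G$ be the abelian group of all homomorphisms $\tau:M\to\LL^\times$ such that $\tau(\sigma\mu)=\sigma(\tau(\mu))$ for all $\sigma\in\Gamma$ and $\mu\in M$. For $\tau\in G$, let $g_\tau$ act on each $\A_i$ as multiplication by $\tau(\mu_i)$. Since $\lambda_i+\lambda_j=\lambda_k$ implies $\mu_i+\mu_j=\mu_k$, the map $g_\tau$ is an automorphism of $\A_\LL$. It commutes with $\Gamma$, so it restricts to an automorphism of $\A$. The next lemma says that there are enough automorphisms of this form.

\begin{lemma}\label{separate}
Assume {\rm(\ref{hyp})}. If $\chi\in M$ and $0<\|\chi\|<3$, then $\tau(\chi)\ne1$ for some $\tau\in G$.
\end{lemma}

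\begin{proof}
For $\xi\in\LL^\times$ and $\varphi\in\Hom(M,\Z)$ define a homomorphism $M\to\LL^\times$ by
$$\tau_{\xi,\varphi}(\mu)=\prod_{\sigma\in\Gamma}\sigma(\xi)^{\varphi(\sigma^{-1}\mu)}.$$
For $\rho\in\Gamma$, replacing $\sigma$ by $\rho\sigma$ in the product gives $\tau_{\xi,\varphi}(\rho\mu)=\rho(\tau_{\xi,\varphi}(\mu))$. So $\tau_{\xi,\varphi}\in G$.

Suppose first that $\K$ is infinite. We use Artin's theorem on the algebraic independence of automorphisms \cite[Ch.~VI, \S12]{Lang}: if a polynomial over $\LL$ in variables $(t_\sigma)_{\sigma\in\Gamma}$ vanishes at $(\sigma(\xi))_{\sigma\in\Gamma}$ for every $\xi\in\LL$, then it is zero. Choose $\varphi$ with $\varphi(\chi)\ne0$. The Laurent monomial $\prod_\sigma t_\sigma^{\varphi(\sigma^{-1}\chi)}$ is then a quotient $P/Q$ of two distinct monomials. Applying the theorem to the nonzero polynomial $(P-Q)\prod_\sigma t_\sigma$, we find $\xi\ne0$ with $\tau_{\xi,\varphi}(\chi)\ne1$.

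Suppose now that $\K$ has $q$ elements and $\LL$ has $q^d$ elements. The group $\Gamma$ is generated by the Frobenius map $F$, of order $d$, and
$$\tau_{\xi,\varphi}(\chi)=\xi^{\varphi(\nu)},\qquad\mbox{where}\quad\nu=\sum_{i=0}^{d-1}q^iF^{-i}\chi\in M.$$
Assume that all these values equal $1$. Taking for $\xi$ a generator of $\LL^\times$, we see that $q^d-1$ divides $\varphi(\nu)$ for every $\varphi$. As $M$ is free, $\nu=(q^d-1)\psi$ for some $\psi\in M$. On the other hand,
$$qF^{-1}\nu-\nu=q^dF^{-d}\chi-\chi=(q^d-1)\chi.$$
Therefore $\chi=qF^{-1}\psi-\psi$, and in particular $\psi\ne0$. We have $q-1\ge3^n$ by (\ref{hyp}), and $F$ is an isometry. So Lemma \ref{lattice} gives
$$\|\chi\|\ge(q-1)\|\psi\|\ge3^n\,5^{-(n-1)/2}\ge3,$$
contrary to the assumption on $\chi$.
\end{proof}

\begin{proposition}\label{stable}
Assume {\rm(\ref{hyp})}. Then $[D,W]\subset W$ for every derivation $D$ of $\A$ and every invariant subspace $W$ of $\End(\A)$.
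\end{proposition}

\begin{proof}
By Proposition \ref{jordan}, it suffices to prove that $[D_s,W]\subset W$. Write
$$\End(\A_\LL)=\bigoplus_{\chi\in M}\mathcal{E}_\chi,\qquad\mathcal{E}_\chi=\bigoplus_{\mu_i-\mu_j=\chi}\Hom(\A_j,\A_i).$$
On $\mathcal{E}_\chi$, conjugation by $g_\tau$ is multiplication by $\tau(\chi)$. By Lemma \ref{lattice}, the commutator with $D_s$ is multiplication by $\lambda(\chi)$.

If $\mathcal{E}_\chi\ne\{0\}$, then $\|\chi\|\le\sqrt2$. The difference of two such elements $\chi$ thus has norm at most $2\sqrt2<3$. By Lemma \ref{separate}, the group $G$ acts on the nonzero spaces $\mathcal{E}_\chi$ through pairwise distinct characters. The subspace $W_\LL=W\otimes_\K\LL$ is stable under $G$, because $W$ is invariant and each $g_\tau$ comes from an automorphism of $\A$. Hence
$$W_\LL=\bigoplus_{\chi\in M}(W_\LL\cap\mathcal{E}_\chi).$$
It follows that $[D_s,W_\LL]\subset W_\LL$, and so $[D_s,W]\subset W_\LL\cap\End(\A)=W$.
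\end{proof}

Together with the examples of Section \ref{examples}, this gives our main result.

\begin{theorem}\label{main}
Let $\K$ be a field.
\begin{enumerate}
\item[{\rm (1)}] Suppose that $\K$ has characteristic zero. Then $\AID(\g)$ is an ideal of $\Der(\g)$ for every finite-dimensional Lie algebra $\g$ over $\K$. This fails for a two-step nilpotent Lie algebra of countable dimension.
\item[{\rm (2)}] Suppose that $\K$ has characteristic $p>0$. Then $\AID(\g)$ is an ideal of $\Der(\g)$ for every Lie algebra $\g$ over $\K$ with $\dim\g<\log_3p$. This fails for a two-step nilpotent Lie algebra of dimension at most $4\ell(p)+2\le8\log_2p+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the two positive assertions we may suppose $\g\ne\{0\}$. Then (\ref{hyp}) holds with $n=\dim\g$, and we apply Proposition \ref{stable} to the invariant subspace $W=\AID(\g)$. The counterexample in (1) is given by Proposition \ref{weyl}, and the one in (2) by Proposition \ref{small}.
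\end{proof}

Since $\ad(\g)$ is always an ideal of $\Der(\g)$, the theorem can be stated in the terms of \cite{KO}.

\begin{corollary}
The Tate--Shafarevich algebra $\AID(\g)/\ad(\g)$ is an ideal of $\Der(\g)/\ad(\g)$ for all finite-dimensional Lie algebras $\g$ over $\K$ if and only if $\K$ has characteristic zero.
\end{corollary}

\begin{remark}{\em By a theorem of A. Brauer \cite{Br}, $\ell(p)/\log_2p$ tends to $1$ as $p\to\infty$. The upper bound in Theorem \ref{main}(2) is therefore $(4+o(1))\log_2p$. We have not determined the exact smallest dimension of a counterexample.}
\end{remark}

\begin{remark}{\em Theorem \ref{main} remains true for associative algebras, where a derivation $D$ of $\A$ is called almost inner if $D(u)\in\{yu-uy:y\in\A\}$ for all $u\in\A$. These derivations form an invariant subspace, so Proposition \ref{stable} gives the positive assertions. For the counterexamples, endow $X\oplus A\oplus B$ with the product $(x+a+b)(x'+a'+b')=x(a')$. It is associative because all triple products vanish, and its commutator is (\ref{bracket}). The maps $D_T$ and $E$ in the proof of Theorem \ref{equiv} are derivations of this product as well.}
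\end{remark}

\begin{thebibliography}{99}

\bibitem{BLR} Y. F. Bilu, V. F. Lev and I. Z. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. 19 (1998), 343--353.

\bibitem{Br} A. Brauer, \emph{On addition chains}, Bull. Amer. Math. Soc. 45 (1939), 736--739.

\bibitem{BDV} D. Burde, K. Dekimpe and B. Verbeke, \emph{Almost inner derivations of Lie algebras}, J. Algebra Appl. 17 (2018), 1850214.

\bibitem{DF} J. A. Deddens and P. A. Fillmore, \emph{Reflexive linear transformations}, Linear Algebra Appl. 10 (1975), 89--93.

\bibitem{DG} H. Dietrich and W. A. de Graaf, \emph{A computational approach to almost-inner derivations}, J. Symbolic Comput. 125 (2024), 102312.

\bibitem{GW} C. S. Gordon and E. N. Wilson, \emph{Isospectral deformations of compact solvmanifolds}, J. Differential Geom. 19 (1984), 241--256.

\bibitem{KO} B. Kunyavski\u{\i} and V. Z. Ostapenko, \emph{Tate--Shafarevich groups and algebras}, Internat. J. Algebra Comput. 33 (2023), 819--836.

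\bibitem{Lang} S. Lang, \emph{Algebra}, revised 3rd ed., Springer-Verlag, New York, 2002.

\bibitem{La} D. R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation}, Amer. J. Math. 110 (1988), 283--299.

\bibitem{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

\end{thebibliography}
\end{document}
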